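\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\title{\bf A short proof of the error estimate for\\
Chorin's fully discrete projection method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Maeda and Soga [J. Math. Fluid Mech. 2022] obtained an $L^2$-error
estimate of $O(h^{1/4})$ for a finite difference version of Chorin's projection
method for the incompressible Navier-Stokes equations with the no-slip
condition. Their theorem concerns $C^3$-solutions, time steps $\tau$ of order
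$h^{3/4}$, and Lipschitz domains with an additional geometric property. We give
a short self-contained proof. The discrete solution is compared with an explicit
interpolant of the exact one which is discretely divergence-free and satisfies
the discrete boundary condition, so that a single energy inequality suffices.
The argument yields $O(\sqrt{\tau}+\sqrt{h})$ on every bounded Lipschitz domain,
with no relation between $\tau$ and $h$. It also yields their time-uniform
estimate for small time-periodic solutions.

\medskip
\noindent{\bf Keywords:} projection method; finite differences; incompressible
Navier-Stokes equations; error estimate; Piola transform

\medskip
\noindent{\bf AMS subject classifications:} 35Q30; 65M06; 65M15
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain whose boundary is locally the graph
of a Lipschitz function. We study a finite difference approximation of the
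Navier-Stokes problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
v_t+(v\cdot\nabla)v-\Delta v+\nabla p&=f &&\text{in }(0,T]\times\Omega,\\
\nabla\cdot v&=0 &&\text{in }(0,T]\times\Omega,\\
v(0,\cdot)&=v^0 &&\text{in }\Omega,\\
v&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
for the velocity $v$ and the pressure $p$, with given force $f$ and initial
velocity $v^0$. The mesh size is $h$ and the time step is $\tau$.

Chorin \cite{Chorin} analyzed his projection method for smooth solutions that
are periodic in space. Under the no-slip condition, error estimates for the
time-discrete method go back to Shen \cite{Shen} and Rannacher
\cite{Rannacher}. Kuroki-Soga \cite{KS} proved convergence of a fully discrete
version to a Leray-Hopf weak solution on any bounded Lipschitz domain; see
\cite{GHLMa,Weber} for later results of this kind with other discretizations.
For the central difference variant of that scheme, Maeda-Soga
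\cite[Theorem 3.1]{MS} proved that the $L^2$-error against a $C^3$-solution is
$O(h^{1/4})$, provided that $\tau=\theta h^{3/4}$ with
$\theta\in[\theta_0,\theta_1]$ and that $\Omega$ has a geometric property called
Condition A. We know of no other proof of this theorem, and our purpose is to
give a simpler one.

The proof in \cite{MS} compares the discrete solution with the restriction of
$v$ to the grid. This restriction is not discretely divergence-free and does not
vanish on the boundary of the grid. Hence the projection step creates an error,
and summation by parts creates boundary terms. They are controlled by two
discrete trace estimates, which use Condition A, and by a uniform Poincar\'e
inequality for mean-zero functions on eight sublattices, which is proved by
interpolation, extension and compactness. The outcome is a nonlinear recursion.
We change the comparison function, after which none of these tools is needed.

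Section 2 describes the scheme and proves the few facts about it that we use.
They are essentially contained in \cite{KS,MS}.

Section 3 contains the error estimate. We move the support of $v$ into $\Omega$
by a distance $O(h)$, keeping the divergence zero, and then take mean values over
faces of cubes. The resulting grid function is fixed by the discrete projection,
and the error obeys a linear recursion. The ingredients are known. Transversal
vector fields on Lipschitz domains are studied by Hofmann-Mitrea-Taylor
\cite{HMT}. Ern-Guermond \cite{EG} use the Piola transform along such a field to
shrink supports, and combine it with canonical interpolation to construct
commuting finite element projections. Face means are the usual
divergence-preserving interpolant for staggered grids \cite{GHLM}. The pressure
is handled as in the time-discrete analysis of \cite{Shen}. Our contribution is
to combine these ideas on a grid that is not fitted to $\partial\Omega$. Under
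the scaling of \cite{MS} we obtain $O(h^{3/8})$, and for $\tau=O(h)$ we obtain
$O(h^{1/2})$. We do not claim that these rates are optimal.

Section 4 derives the time-uniform error estimate \cite[Theorem 4.7]{MS} from the
same recursion. The results of \cite{MS} on weak solutions are not discussed
here, and no result of \cite{MS} is used in our proofs.

\section{The discrete problem}

\subsection{Calculus on the grid}

Let $e^1,e^2,e^3$ be the standard basis of $\R^3$ and let
$C_r(x):=x+[-r/2,r/2]^3$. The grid domain of \cite{MS}, its interior and its
boundary are
\begin{gather*}
\Omega_h:=\{x\in h\Z^3\,|\,C_{4h}(x)\subset\Omega\},\\
I_h:=\{x\in\Omega_h\,|\,x\pm he^j\in\Omega_h,\ j=1,2,3\},\qquad
\partial\Omega_h:=\Omega_h\setminus I_h.
\end{gather*}
A grid point $x$ with $C_{6h}(x)\subset\Omega$ belongs to $I_h$. Therefore
\begin{equation}\label{near}
\dist(x,\R^3\setminus\Omega)\le3\sqrt3\,h\quad\text{for all }
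x\in h\Z^3\setminus I_h.
\end{equation}

{\it All grid functions are extended by zero and regarded as finitely supported
functions on $h\Z^3$.} We write
\[
(b,c):=\sum_{x\in h\Z^3}b(x)\cdot c(x)\,h^3,\qquad \|b\|:=\sqrt{(b,b)},\qquad
\|b\|_\infty:=\max_{x\in h\Z^3}|b(x)|,
\]
and $\|b\|_{\Omega_h}\le\|b\|$ denotes the norm with the sum restricted to
$\Omega_h$. Put
\begin{gather*}
D_j^\pm b(x):=\pm\frac{b(x\pm he^j)-b(x)}{h},\qquad
M_jb(x):=\frac{b(x+he^j)+b(x-he^j)}{2},\\
D_j:=\tfrac12(D_j^++D_j^-),\qquad \D:=(D_1,D_2,D_3),\\
\nabla_h:=(D_1^+,D_2^+,D_3^+),\qquad \Delta_h:=\sum_{j=1}^3D_j^-D_j^+.
\end{gather*}
Shifting the summation index shows that $M_j$ is symmetric, that $D_j$ is
antisymmetric, and that $-(\Delta_hb,c)=(\nabla_hb,\nabla_hc)$. Also,
$\|M_jb\|\le\|b\|$ and $\|D_jb\|\le\|D_j^+b\|$. The discrete velocities belong to
\[
X_h:=\{b:h\Z^3\to\R^3\,|\,b=0\text{ outside }I_h\},\qquad
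V_h:=\{b\in X_h\,|\,\D\cdot b=0\}.
\]

\begin{Lemma}\label{Poincare}
There is a constant $A>0$ independent of $h$ such that $\|c\|\le A\|D_j^+c\|$
for all $c\in X_h$ and $j=1,2,3$.
\end{Lemma}
\begin{proof}
On a grid line parallel to $e^j$, the points of $I_h$ lie in a block $B$ of $K$
consecutive points with $Kh\le\operatorname{diam}\Omega$. Telescoping gives
$|c(x)|\le h\sum_B|D_j^+c|$ for $x\in B$, and hence
$\sum_B|c|^2\le(Kh)^2\sum_B|D_j^+c|^2$. Summing over the lines, we see that
$A=\operatorname{diam}\Omega$ is admissible.
\end{proof}

\subsection{The discrete projection}

Let $P_h:X_h\to V_h$ be the orthogonal projection. This is the discrete
Helmholtz-Hodge operator of \cite{MS}. Indeed, for $b\in X_h$ the function
$\D\cdot b$ is supported in $\Omega_h$, and $(\D\phi,b)=-(\phi,\D\cdot b)$. So
the orthogonal complement of $V_h$ in $X_h$ consists of the restrictions to $I_h$
of the gradients $\D\phi$, $\phi:\Omega_h\to\R$. Thus $P_hu$ is the unique
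$w\in V_h$ such that $u=w+\D\phi$ on $I_h$ for some $\phi$, which is the
definition given there. The normalization of $\phi$ plays no role.

\subsection{The scheme}

The discrete convection term is
\[
N(a,b):=\sum_{j=1}^3M_j(a_jD_jb).
\]
For $x\in I_h$, let $\tu^0(x)$ be the mean of $v^0$ over $C_h(x)$, and let
$f^n(x)$ be the mean of $f$ over $[\tau n,\tau(n+1)]\times C_h(x)$. Both vanish
outside $I_h$. With $T_\tau:=\lfloor T/\tau\rfloor$, the scheme of \cite{MS}
determines $\tu^n\in X_h$ and $u^n\in V_h$, $0\le n\le T_\tau$, by
\begin{equation}\label{scheme}
u^n=P_h\tu^n,\qquad
\frac{\tu^{n+1}-u^n}{\tau}+N(u^n,\tu^{n+1})-\Delta_h\tu^{n+1}=f^n
\quad\text{on }I_h.
\end{equation}

\begin{Lemma}\label{convection}
All grid vector fields $a,b,c$ satisfy
\begin{equation}\label{N1}
\|N(a,b)\|\le\sqrt3\,\|a\|_\infty\|\nabla_hb\|.
\end{equation}
If $a\in V_h$, then
\begin{equation}\label{N2}
(N(a,b),b)=0,\qquad |(N(a,b),c)|\le\|a\|\,\|b\|_\infty\|\nabla_hc\|.
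\end{equation}
\end{Lemma}
\begin{proof}
The bound \eqref{N1} is immediate from the definition. We have
$(N(a,b),c)=\sum_j(a_jD_jb,M_jc)$ and the product rule
$D_j(b\cdot c)=D_jb\cdot M_jc+D_jc\cdot M_jb$. Hence, for $a\in V_h$,
\[
(N(a,b),c)+(N(a,c),b)=(a,\D(b\cdot c))=-(\D\cdot a,b\cdot c)=0.
\]
Taking $c=b$ gives the first claim of \eqref{N2}. The second follows from
$(N(a,b),c)=-\sum_j(a_jD_jc,M_jb)$ and the Cauchy-Schwarz inequality.
\end{proof}

In particular, $(b+\tau N(u^n,b)-\tau\Delta_hb,b)\ge\|b\|^2$ for $b\in X_h$. So
the square linear system for $\tu^{n+1}$ in \eqref{scheme} has exactly one
solution for any $h,\tau>0$.

\section{Error estimate for $C^3$-solutions}

We write $v^n:=v(\tau n,\cdot)$ and $p^n:=p(\tau n,\cdot)$, extended by zero
outside $\Omega$.

\begin{Thm}\label{main}
Let $v\in C^3([0,T]\times\bar\Omega)$ and $p\in C^2([0,T]\times\bar\Omega)$ solve
\eqref{NS}. There are $h_0\in(0,1]$, depending only on $\Omega$, and $\beta>0$,
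depending only on $\Omega$, $T$, $\|v\|_{C^3}$ and $\|p\|_{C^2}$, such that for
all $h\le h_0$ and $\tau\le1$ the solution of \eqref{scheme} satisfies
\[
\max_{0\le n\le T_\tau}\Big(\|u^n-v^n\|_{\Omega_h}+\|\tu^n-v^n\|_{\Omega_h}\Big)
\le\beta\,(\sqrt\tau+\sqrt h).
\]
\end{Thm}

If $\tau=\theta h^{3/4}$ with $\theta\le\theta_1$, the right-hand side is at most
$\beta(1+\sqrt{\theta_1})h^{3/8}\le\beta(1+\sqrt{\theta_1})h^{1/4}$. Thus
Theorem \ref{main} contains \cite[Theorem 3.1]{MS}.

Our plan is to construct $w^n\in V_h$ close to $v^n$ and to apply the energy
method to $\tu^n-w^n$. This difference belongs to $X_h$, and its projection is
exactly $u^n-w^n$. Throughout, $h$ is small in terms of $\Omega$.

\subsection{A divergence-free interpolant}

In this subsection, $C$ and the constants in $O(\cdot)$ depend only on $\Omega$.
The first lemma is a form of the existence of a transversal field
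(cf.\ \cite{HMT,EG}).

\begin{Lemma}\label{push}
There is $\xi\in C_0^\infty(\R^3)^3$ such that, for all small $h$,
\[
\dist(x,\R^3\setminus\Omega)\le7h\quad\Longrightarrow\quad
x+h\xi(x)\notin\Omega.
\]
\end{Lemma}
\begin{proof}
Cover $\partial\Omega$ by finitely many open balls $B_k$ such that, in the
concentric ball $B_k^*$ of twice the radius and in suitable orthonormal
coordinates, $\Omega$ is the region below the graph of an $L$-Lipschitz function.
Let $\nu_k$ be the upward vector of length $7(1+L)$ in these coordinates. A step
$s(\nu_k+y)$ with $s\ge0$ and $|y|\le7$ rises by at least $7Ls$ and moves
horizontally by at most $7s$. Hence such a step, taken within $B_k^*$, cannot
lead from $\R^3\setminus\Omega$ into $\Omega$.

Choose $0\le\chi_k\in C_0^\infty(B_k)$ with $\sum_k\chi_k=1$ near
$\partial\Omega$, and set $\xi:=\sum_k\chi_k\nu_k$. Given $x$ as in the
statement, write $x=z+hy$ with $z\notin\Omega$ and $|y|\le7$, taking $y=0$ if
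$x\notin\Omega$. If $x\in\Omega$, then $x$ is within $7h$ of $\partial\Omega$,
so that $\sum_k\chi_k(x)=1$. In both cases,
\[
x+h\xi(x)=z+\sum_kh\chi_k(x)(\nu_k+y).
\]
Start at $z$ and add the terms one at a time. All the points reached are within
$O(h)$ of $x$, and the $k$-th step is nonzero only if $x\in B_k$. For small $h$
this step is therefore taken within $B_k^*$, and we never enter $\Omega$.
\end{proof}

\begin{Lemma}\label{interpolant}
Let $u\in C^2(\bar\Omega)^3$ satisfy $\nabla\cdot u=0$ and
$u|_{\partial\Omega}=0$, and extend $u$ by zero. For all small $h$ there is
$\Pi_hu\in V_h$, depending linearly on $u$, such that
\[
\|\Pi_hu-u\|_\infty\le Ch\,\|u\|_{C^2},\qquad
\|\nabla_h(\Pi_hu-u)\|\le C\sqrt h\,\|u\|_{C^2}.
\]
\end{Lemma}
\begin{proof}
We may assume $\|u\|_{C^2}=1$. Since $u$ vanishes on $\partial\Omega$, its
extension is Lipschitz on $\R^3$ with constant $C$. For small $h$, the map
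$\Phi(x):=x+h\xi(x)$ is a diffeomorphism of $\R^3$. Let $J$ be the adjugate of
its Jacobian matrix $\nabla\Phi$, and put
$S_i:=\{y\in[-1,1]^3\,|\,y_i=0\}$. Define the Piola transform of $u$ and its face
means by
\[
\hat u:=J\,(u\circ\Phi),\qquad
(\Pi_hu)_i(x):=\frac14\int_{S_i}\hat u_i(x+hy)\,dS(y),\quad x\in h\Z^3.
\]

{\it Boundary condition.} Let $x\notin I_h$ and $y\in S_i$. By \eqref{near},
$x+hy$ is within $(3\sqrt3+\sqrt2)h<7h$ of $\R^3\setminus\Omega$. Lemma
\ref{push} gives $\hat u(x+hy)=0$. Hence $\Pi_hu\in X_h$.

{\it Divergence.} The columns of $J$ are $\nabla\Phi_2\times\nabla\Phi_3$,
$\nabla\Phi_3\times\nabla\Phi_1$ and $\nabla\Phi_1\times\nabla\Phi_2$, which are
divergence-free, and $(\nabla\Phi)J=(\det\nabla\Phi)\Id$. So the Lipschitz field
$\hat u$ satisfies
$\nabla\cdot\hat u=(\det\nabla\Phi)\,(\nabla\cdot u)\circ\Phi=0$ outside the null
set $\Phi^{-1}(\partial\Omega)$. The squares $x\pm he^i+hS_i$ are the six faces
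of $C_{2h}(x)$. By the divergence theorem,
\[
\D\cdot\Pi_hu(x)=\frac1{8h^3}\int_{C_{2h}(x)}\nabla\cdot\hat u=0.
\]
Hence $\Pi_hu\in V_h$.

{\it Estimates.} The $i$-th component of $\rho:=\Pi_hu-u$ is the mean over
$y\in S_i$ of the $i$-th component of
\[
g_y(x):=J(x+hy)\,u(x+\sigma_y(x))-u(x),\qquad \sigma_y(x):=hy+h\xi(x+hy).
\]
The functions $\sigma_y$, $J-\Id$ and their first derivatives are $O(h)$ on
$\R^3$. Since $u$ is Lipschitz, $g_y=O(h)$ everywhere. This proves the first
estimate, and shows that $\nabla_h\rho=O(1)$ at every grid point.

Let $\kappa=\kappa(\Omega)$ be such that $|\sigma_y|\le\kappa h$. If
$\dist(x,\partial\Omega)>\kappa h$, the segment from $x$ to $x+\sigma_y(x)$ does
not meet $\partial\Omega$, so that
\[
\nabla g_y(x)=(\nabla u)(x+\sigma_y(x))-\nabla u(x)+O(h)=O(h).
\]
Thus $\nabla_h\rho=O(h)$ at the grid points farther than $(\kappa+1)h$ from
$\partial\Omega$. There are only $O(h^{-2})$ other grid points, because an
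$O(h)$-neighborhood of finitely many bounded Lipschitz graphs has volume $O(h)$.
As $\rho$ vanishes outside $\Omega$, we conclude that
$\|\nabla_h\rho\|^2\le C(h^2+h^{-2}h^3)\le Ch$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From now on, $C$ and the constants in $O(\cdot)$ may depend on $\Omega$,
$\|v\|_{C^3}$ and $\|p\|_{C^2}$, but not on $h$, $\tau$, $n$ or $T$. Note that
$\|f\|_{C^1}\le C$ by \eqref{NS}. Set
\[
w^n:=\Pi_hv^n,\qquad \rho^n:=w^n-v^n,\qquad m:=\sup_n\|w^n\|_\infty.
\]
Lemma \ref{interpolant}, applied to $v^n$ and to $(v^{n+1}-v^n)/\tau$, gives
\begin{equation}\label{rho}
\|\rho^n\|_\infty+\Big\|\frac{\rho^{n+1}-\rho^n}{\tau}\Big\|_\infty\le Ch,\qquad
\|\nabla_h\rho^n\|\le C\sqrt h,\qquad m\le\max|v|+Ch.
\end{equation}

{\it Consistency.} Define the residual of $w^n$ on $I_h$ by
\[
R^n:=\frac{w^{n+1}-w^n}{\tau}+N(w^n,w^{n+1})-\Delta_hw^{n+1}+\D p^n-f^n,
\]
and let $r^n$ be the same expression with $v$ in place of $w$. For $x\in I_h$,
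the value $r^n(x)$ involves only points of the cube $C_{4h}(x)\subset\Omega$. By
Taylor's formula, its five terms differ by $O(\tau+h)$ from the values of $v_t$,
$(v\cdot\nabla)v$, $-\Delta v$, $\nabla p$ and $-f$ at $(\tau n,x)$. Hence
$r^n=O(\tau+h)$ on $I_h$. Furthermore,
\[
R^n=r^n+\frac{\rho^{n+1}-\rho^n}{\tau}+N(\rho^n,v^{n+1})+N(w^n,\rho^{n+1})
-\Delta_h\rho^{n+1}.
\]
By \eqref{rho}, \eqref{N1} and $\|\nabla_hv^{n+1}\|\le C$, the first four terms
on the right have norm $O(\tau+\sqrt h)$ on $I_h$. For the last one we use
$-(\Delta_h\rho^{n+1},c)=(\nabla_h\rho^{n+1},\nabla_hc)$. With Lemma
\ref{Poincare}, we obtain
\begin{equation}\label{consistency}
|(R^n,c)|\le C(\tau+\sqrt h)\,\|\nabla_hc\|\quad\text{for all }c\in X_h.
\end{equation}

{\it Energy inequality.} Put $\tb^n:=\tu^n-w^n\in X_h$ and
$b^n:=u^n-w^n\in V_h$. Since $w^n\in V_h$, we have $b^n=P_h\tb^n$, and so
$\|b^n\|\le\|\tb^n\|$. By \eqref{scheme} and the definition of $R^n$,
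\[
\frac{\tb^{n+1}-b^n}{\tau}+N(u^n,\tb^{n+1})+N(b^n,w^{n+1})-\Delta_h\tb^{n+1}
=\D p^n-R^n\quad\text{on }I_h.
\]
Take the inner product with $2\tau\tb^{n+1}$ and write
$G:=\|\nabla_h\tb^{n+1}\|$. We have $(N(u^n,\tb^{n+1}),\tb^{n+1})=0$ by
\eqref{N2}, and $(\D p^n,b^n)=0$ because $b^n\in V_h$. Therefore
\begin{multline*}
\|\tb^{n+1}\|^2-\|b^n\|^2+\|\tb^{n+1}-b^n\|^2+2\tau G^2\\
=2\tau(\D p^n,\tb^{n+1}-b^n)-2\tau(N(b^n,w^{n+1}),\tb^{n+1})
-2\tau(R^n,\tb^{n+1}).
\end{multline*}
The boundedness of $\D p^n$ on $I_h$, \eqref{N2} and \eqref{consistency} give,
respectively,
\begin{align*}
2\tau|(\D p^n,\tb^{n+1}-b^n)|&\le C\tau^2+\|\tb^{n+1}-b^n\|^2,\\
2\tau|(N(b^n,w^{n+1}),\tb^{n+1})|&\le2m^2\tau\|b^n\|^2+\tfrac{\tau}{2}G^2,\\
2\tau|(R^n,\tb^{n+1})|&\le C\tau(\tau^2+h)+\tfrac{\tau}{2}G^2.
\end{align*}
Since $\tau\le1$, we arrive at
\begin{equation}\label{recursion}
\|\tb^{n+1}\|^2+\tau\|\nabla_h\tb^{n+1}\|^2
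\le(1+2m^2\tau)\|\tb^n\|^2+C\tau(\tau+h).
\end{equation}

{\it Conclusion.} Both $\tu^0$ and $w^0$ equal $v^0+O(h)$ on $I_h$, so
$\|\tb^0\|\le Ch$. Iterating \eqref{recursion}, we get
\[
\|b^n\|^2\le\|\tb^n\|^2\le Ce^{2m^2T}(1+T)(\tau+h),\qquad0\le n\le T_\tau.
\]
Finally, $u^n-v^n=b^n+\rho^n$ and $\tu^n-v^n=\tb^n+\rho^n$, where
$\|\rho^n\|\le Ch$. The theorem follows. \qed

\section{Error estimate for small time-periodic solutions}

The derivation of \eqref{recursion} did not use the choice of $\tu^0\in X_h$, and
its constant does not depend on $T$. This gives the following version of
\cite[Theorem 4.7]{MS}, again with no scaling condition and no Condition A. Here
$A$ is any constant for which Lemma \ref{Poincare} holds, such as the one used in
\cite{MS}.

\begin{Thm}\label{periodic}
Let $v\in C^3([0,\infty)\times\bar\Omega)$ and
$p\in C^2([0,\infty)\times\bar\Omega)$ solve \eqref{NS} for all times and have
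period $1$ in $t$. Suppose that $\max|v|\le A^{-1}/4$. There is $\beta>0$ such
that, for all sufficiently small $h$ and $\tau$, the solution of \eqref{scheme}
with arbitrary initial value $\tu^0\in X_h$ satisfies
\[
\|\tu^n-v^n\|_{\Omega_h}\le e^{-\frac{A^{-2}}{2}n\tau}\,
\|\tu^0-v^0\|_{\Omega_h}+\beta\,(\sqrt\tau+\sqrt h)\quad\text{for all }n\ge0.
\]
\end{Thm}
\begin{proof}
By \eqref{rho}, we have $m\le A^{-1}/2$ for small $h$. Let $\tau$ be so small
that $s:=\tau A^{-2}\le2/3$. Lemma \ref{Poincare} gives
$\|\nabla_hc\|^2\ge3A^{-2}\|c\|^2$ on $X_h$, so \eqref{recursion} implies
\[
(1+3s)\|\tb^{n+1}\|^2\le(1+s/2)\|\tb^n\|^2+C\tau(\tau+h).
\]
Since $(1+s/2)e^s\le e^{3s/2}\le1+3s$ and $\sum_{k\ge0}e^{-ks}\le2/s$, iteration
yields
\[
\|\tb^n\|^2\le e^{-ns}\|\tb^0\|^2+2CA^2(\tau+h).
\]
Take square roots, and note that $\|\tb^n\|=\|\tb^n\|_{\Omega_h}$ differs from
$\|\tu^n-v^n\|_{\Omega_h}$ by at most $\|\rho^n\|\le Ch$ for every $n\ge0$.
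\end{proof}

\end{document}
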